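\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[A short proof of a multiscale law of large numbers]{A short proof of the law of large numbers for stochastic multiscale spatial gene networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a spatial gene network made of an abundant species, which reacts and diffuses, and of a rare species, which only reacts. Debussche and Huguet have shown that it converges to a reaction-diffusion equation coupled with an ODE when the number $N$ of cells and the population scale $l$ satisfy $lN^{-2\beta}/\log N\to\infty$. We give a short and self-contained proof of their theorem, with the same assumptions and the same topologies. It consists of two martingale estimates and one Gr\"onwall argument, and needs neither tightness nor discrete product rules. It also shows that $l/\log N\to\infty$ is enough for every conclusion except the convergence in a positive Sobolev norm.
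\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The molecules which control the expression of a gene are often few, and the resulting randomness can be seen in experiments (see the review \cite{Kaern}). Reaction networks are therefore described by Markov jump processes, an idea which goes back to Delbr\"uck \cite{Del}. This description is costly when populations are large, and one then looks for a deterministic approximation of the concentrations. For a well-stirred system it is an ODE, and the corresponding limit theorems are due to Kurtz \cite{Kurtz70,Kurtz71}. In a spatial model, the domain is cut into $N$ cells. Each of them holds about $l$ molecules, which react inside the cell and jump to its neighbours. The limit is a reaction-diffusion equation if $l$ grows fast enough with $N$. Arnold and Theodosopulu \cite{AT} obtained it for $l/N^2\to\infty$. This density assumption was lowered by Kotelenez \cite{Kot} and by Blount \cite{Blount91,Blount92}, who reached the supremum norm for $l/\log N\to\infty$.

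In a gene network, abundant species interact with rare ones, and no single renormalisation suits them all. Without space, the rare species keep jumping in the limit, which is a piecewise deterministic Markov process \cite{CDR,CDMR,Hug}. With space, Debussche and Nguepedja Nankep \cite{DNN19,DNN21} treated two models in which a reaction of the rare species involves many cells at once. The case of on-site reactions was solved by Debussche and Huguet \cite{DH}. There, the rare component $v^N$ has jumps of order one in every cell and can only converge weakly. For $0<\alpha<\beta<1/2$ and $lN^{-2\beta}/\log N\to\infty$, they prove that $v^N$ converges in $H^{-\alpha}$, and that the abundant component $u^N$ converges in $L^\infty$ and in a discrete Sobolev norm $H_N^\beta$. This last norm is what allows them to pass to the limit in the product $u^Nv^N$. Their proof goes through tightness, exponential moments of Sobolev-valued martingales, product rules in discrete Sobolev spaces, and an auxiliary discrete PDE which is studied by mollification. A similar averaging occurs for ion channels along an axon. Austin \cite{Austin} proved a law of large numbers in $H^1_0\times H^{-1}$ by a Gr\"onwall argument, and Fan, McGinnis and Mori \cite{FMM} obtained uniform error bounds for a lattice model. In these two works the discrete variables are bounded and the diffusing component does not jump.

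The present article gives a short proof of the theorem of \cite{DH}. It rests on three observations. Firstly, if $(u,v)$ denotes the limit, we can write
\[u^Nv^N-uv=(u^N-u)v^N+u(v^N-v).\]
The weakly convergent factor is then multiplied by the deterministic function $u$, so that no Sobolev bound on $u^N$ is needed. Secondly, the term $(u^N-u)v^N$ only has to be bounded in $L^1$, because in dimension one the supremum of the heat kernel is integrable in time. As $v^N$ is non-negative, its $L^1$ norm is its mean, which the $H^{-\alpha}$ norm controls. These two facts give a closed Gr\"onwall inequality in $L^\infty\times H^{-\alpha}$. Thirdly, the convergence in $H_N^\beta$ follows from the uniform one. Indeed, the noise in $u^N$ has size $\sqrt{\log N/l}$ in $L^\infty$, changing the norm costs a factor $N^\beta$, and the rest of $u^N$ is bounded in a smoother space. This accounts for the density assumption of \cite{DH}. It also shows that Blount's assumption $l/\log N\to\infty$, which the introduction of \cite{DH} suggests might be too weak, is sufficient in $L^\infty\times H^{-\alpha}$.

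The article is organised as follows. Section \ref{sec:model} contains the model, the few facts we need on heat kernels, and the statement of the theorem. It ends by stopping the process when it leaves a neighbourhood of its limit, as is classical for fluid limits (see \cite{DN}). Section \ref{sec:v} bounds the noise of the discrete scale. This bound appears in \cite{DH}, and we derive it directly. Section \ref{sec:u} bounds the noise of the continuous scale by the method of Blount \cite{Blount92}, also followed in \cite{DH}. We shorten it by inverting the discrete semigroup over small times, which saves a second martingale estimate. The theorem is proved in Section \ref{sec:convergence}, and the limit system is solved in Appendix \ref{sec:exist}. No result of \cite{DH} is used.

\section{The spatial stochastic gene network}
\label{sec:model}

\subsection{The stochastic model}
The model and the assumptions are those of \cite{DH}. For $N\geq2$, the torus $\T=\R/\Z$ is cut into the cells $I_j=[j/N,(j+1)/N[$, $j\in\Z/N\Z$. We write $H_N$ for the space of functions which are constant on each cell, and $f_j$ for the value of $f\in H_N$ on $I_j$. Let $l=l(N)>1$. At time $t$, the cell $I_j$ holds $lu_j^N(t)\in\N$ molecules of an abundant species $C$ (the continuous scale) and $v_j^N(t)\in\N$ molecules of a rare species $D$ (the discrete scale).

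We are given a finite set of reactions $\RR=\RR_C\cup\RR_D$. Each $r\in\RR$ has a jump size $\gamma_r\in\N^*\cup\{-1\}$ and a rate function $\lambda_r$. The pair $(u^N,v^N)$ is the Markov chain in $H_N\times H_N$ with the transitions
\begin{equation}\label{eq:transitions}
\left\{\begin{array}{lll}
u\longrightarrow u+\gamma_r l^{-1}\ind_{I_j} & \text{at rate } l\lambda_r(u_j,v_j), & r\in\RR_C,\\[2pt]
u\longrightarrow u+l^{-1}(\ind_{I_{j\pm1}}-\ind_{I_j}) & \text{at rate } lN^2u_j, &\\[2pt]
v\longrightarrow v+\gamma_r\ind_{I_j} & \text{at rate } \lambda_r(u_j,v_j), & r\in\RR_D.
\end{array}\right.
\end{equation}
It is driven by independent Poisson processes, one for each transition, and it is defined up to its explosion time $\zeta_N\leq\infty$.

\begin{ass}\label{ass:rate}
Each rate has the form $\lambda_r(u,v)=a_ruv+b_r(u)+d_rv$, where $a_r,d_r\geq0$ and $b_r\in\CC^1(\R)$ is non-negative on $\R_+$. Moreover,
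\begin{enumerate}[(i)]
\item if $r\in\RR_C$ and $\gamma_r=-1$, then $b_r(0)=d_r=0$;
\item if $r\in\RR_D$, then $a_r=0$, and if in addition $\gamma_r=-1$, then $b_r=0$.
\end{enumerate}
\end{ass}

A transition which removes a molecule has rate zero when there is none to remove, so $u^N$ and $v^N$ remain non-negative. The drifts $R_i=\sum_{r\in\RR_i}\gamma_r\lambda_r$, for $i\in\{C,D\}$, can be written
\[R_C(u,v)=a_Cuv+b_C(u)+d_Cv,\qquad R_D(u,v)=b_D(u)+d_Dv,\]
and they satisfy
\begin{equation}\label{eq:signs}
R_C(0,v)\geq0\quad\text{and}\quad b_D(u)\geq0,\qquad u,v\geq0.
\end{equation}

\begin{ass}\label{ass:RC}
For some $M>0$, the drift $R_C$ is negative on $]M,\infty[\,\times\R_+$.
\end{ass}

The limit of $(u^N,v^N)$ will be the solution on $\T$ of
\begin{equation}\label{eq:uv}
\partial_tu=\Delta u+R_C(u,v),\qquad \partial_tv=R_D(u,v).
\end{equation}
We fix a time horizon $T>0$ and two exponents $0<\alpha<\beta<1/2$. The letter $c$ denotes a deterministic constant which may change from line to line. It may depend on all the fixed data, but never on $N$ or $l$.

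\subsection{Sobolev spaces and heat kernels}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $\langle f,g\rangle=\int_\T f\bar g$, and $P_N$ for the operator of averaging on cells, which is the orthogonal projection onto $H_N$. For $k\in\Z$, let $e_k(x)=e^{2i\pi kx}$, $\mu_k=4\pi^2k^2$ and $\hat f(k)=\langle f,e_k\rangle$. The discrete Laplacian is
\[(\Delta_Nf)_j=N^2(f_{j+1}-2f_j+f_{j-1}),\qquad f\in H_N.\]
Let $K_N=\Z\,\cap\,]-N/2,N/2]$, and let $e_{k,N}$ be the step function equal to $e_k(j/N)$ on $I_j$. The family $(e_{k,N})_{k\in K_N}$ is an orthonormal basis of the complexification of $H_N$, and $\Delta_Ne_{k,N}=-\mu_{k,N}e_{k,N}$ with
\begin{equation}\label{eq:eigen}
16k^2\leq\mu_{k,N}=4N^2\sin^2(\pi k/N)\leq\min(\mu_k,4N^2),\qquad k\in K_N.
\end{equation}
For $\nu\in\R$, the classical and discrete Sobolev norms are
\[\|f\|_{H^\nu}^2=\sum_{k\in\Z}(1+\mu_k)^\nu|\hat f(k)|^2,\qquad
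\|f\|_{H_N^\nu}^2=\sum_{k\in K_N}(1+\mu_{k,N})^\nu|\langle f,e_{k,N}\rangle|^2.\]

\begin{lemma}\label{lem:proj}
Let $\nu\geq0$. Then $\|P_Nf\|_{H_N^\nu}\leq\|f\|_{H^\nu}$ for $f\in H^\nu$, and $\|f\|_{H_N^\nu}\leq(1+4N^2)^{\nu/2}\|f\|_\infty$ for $f\in H_N$.
\end{lemma}
\begin{proof}
Since $e_{k,N}(x+1/N)=e^{2i\pi k/N}e_{k,N}(x)$, the Fourier coefficients of $e_{k,N}$ vanish outside $k+N\Z$. By the Cauchy--Schwarz inequality,
\[|\langle P_Nf,e_{k,N}\rangle|^2=|\langle f,e_{k,N}\rangle|^2\leq\sum_{m\in k+N\Z}|\hat f(m)|^2,\qquad k\in K_N.\]
In this sum $|m|\geq|k|$, hence $\mu_{k,N}\leq\mu_m$. Multiplying by $(1+\mu_{k,N})^\nu$ and summing over $k$ gives the first bound. The second one follows from $\mu_{k,N}\leq4N^2$.
\end{proof}

Let $S(t)=e^{t\Delta}$ and $S_N(t)=e^{t\Delta_N}P_N$. For $t>0$, these operators have the kernels
\[p(t,x,y)=\sum_{k\in\Z}e^{-\mu_kt}e_k(x)\overline{e_k(y)},\qquad
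p_N(t,x,y)=\sum_{k\in K_N}e^{-\mu_{k,N}t}e_{k,N}(x)\overline{e_{k,N}(y)}.\]
They are the transition densities of a Brownian motion and of a random walk, so they are non-negative and have integral $1$ in $y$. In particular, $S(t)$ and $S_N(t)$ are contractions of $L^\infty$. The norm $\|\cdot\|_\infty$ of a kernel is its supremum over $(x,y)$.

\begin{lemma}\label{lem:heat}
The following properties hold.
\begin{enumerate}[(a)]
\item $\int_0^T\|p_N(t)\|_\infty\,dt\leq c$, and $\delta_N:=\int_0^T\|p_N(t)-p(t)\|_\infty\,dt$ tends to $0$.
\item If $f\in\CC(\T)$, then $\sup_{t\leq T}\|S_N(t)f-S(t)f\|_\infty$ tends to $0$.
\item If $F$ is measurable on $[0,T]\times\T$ and $\sup_s\|F(s)\|_1\leq1$, then $t\mapsto\int_0^tS(t-s)F(s)\,ds$ belongs to $\CC([0,T],H^1)$, and
\[\sup_{t\leq T}\Big\|\int_0^tS_N(t-s)F(s)\,ds\Big\|_{H_N^1}\leq c.\]
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $k$, we have $\mu_{k,N}\to\mu_k$ and $\|e_{k,N}-e_k\|_\infty\to0$. By \eqref{eq:eigen}, the $k$-th term of either kernel is bounded by $e^{-16k^2t}$, and
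\begin{equation}\label{eq:int}
\int_0^Te^{-16k^2t}\,dt\leq\frac{c}{1+k^2}.
\end{equation}
So (a) follows by dominated convergence in $(k,t)$. By contraction and the density of trigonometric polynomials, it is enough to check (b) for $f=e_k$. For $N>2|k|$, the supremum is then at most $2\|e_{k,N}-e_k\|_\infty+T|\mu_{k,N}-\mu_k|$. In (c), the coefficient of the first integral on $e_k$, and that of the second on $e_{k,N}$, are continuous in $t$ and bounded by \eqref{eq:int}. We conclude because $\sum_k(1+\mu_k)(1+k^2)^{-2}<\infty$.
\end{proof}

\subsection{The main result}
The initial state $(u_0^N,v_0^N)$ may be random, independently of the Poisson processes. In that case the limits below are taken in probability. The pair $(u_0,v_0)$ is deterministic.

\begin{ass}\label{ass:init}
The initial data satisfy the following conditions.
\begin{enumerate}[(i)]
\item $\|u_0^N\|_\infty<M$ and $\|v_0^N\|_\infty<M$ for every $N$.
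\item For some $\tilde\beta>\beta$, we have $u_0\in\CC(\T)\cap H^{\tilde\beta}$ and
\[\|u_0^N-u_0\|_\infty+\|u_0^N-P_Nu_0\|_{H_N^{\tilde\beta}}\longrightarrow0.\]
\item $\|v_0^N-v_0\|_{H^{-\alpha}}\to0$.
\end{enumerate}
\end{ass}

Sobolev norms increase with their index, so we may and do take $\tilde\beta\leq1$. Solutions of \eqref{eq:uv} are understood in the mild sense,
\begin{equation}\label{eq:mild}
\left\{\begin{aligned}
u(t)&=S(t)u_0+\int_0^tS(t-s)R_C(u(s),v(s))\,ds,\\
v(t)&=v_0+\int_0^tR_D(u(s),v(s))\,ds.
\end{aligned}\right.
\end{equation}
The next lemma is proved in Appendix \ref{sec:exist}.

\begin{lemma}\label{lem:limit}
Under Assumptions \ref{ass:rate}, \ref{ass:RC} and \ref{ass:init}, the system \eqref{eq:mild} has a unique solution in $\CC([0,T],(L^\infty\cap H^\beta)\times H^{-\alpha})$. It satisfies $0\leq u\leq M$, $u\in\CC([0,T],H^{\tilde\beta})$ and $v\in\CC([0,T],L^\infty)$.
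\end{lemma}

In the following statement, the suprema are set to $+\infty$ on the event $\{\zeta_N\leq T\}$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:rate}, \ref{ass:RC} and \ref{ass:init} hold, and let $(u,v)$ be the solution of \eqref{eq:mild}.
\begin{enumerate}[(i)]
\item If $l/\log N\to\infty$, then $\P(\zeta_N>T)\to1$ and, in probability,
\[\sup_{t\leq T}\|u^N(t)-u(t)\|_\infty+\sup_{t\leq T}\|v^N(t)-v(t)\|_{H^{-\alpha}}\longrightarrow0.\]
\item If $lN^{-2\beta}/\log N\to\infty$, then we also have, in probability,
\[\sup_{t\leq T}\|u^N(t)-P_Nu(t)\|_{H_N^\beta}\longrightarrow0.\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{DH} states that these three suprema tend to $0$ under the density assumption of (ii). The error on $v^N$ may also be measured in $H_N^{-\alpha}$, see Remark \ref{rem:discrete}.

\subsection{A stopping argument}
For $t\leq T$, we define the error
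\[\EE_N(t)=\|u^N(t)-u(t)\|_\infty+\|v^N(t)-v(t)\|_{H^{-\alpha}},\]
with $\EE_N(t)=+\infty$ if $t\geq\zeta_N$, and the stopping time
\[\tau_N=T\wedge\inf\{t\in[0,T]:\EE_N(t)>1\}.\]
Let $s<\tau_N$. Since $v^N(s)$ is non-negative,
\[\|v^N(s)\|_1=\langle v^N(s),1\rangle\leq\|v(s)\|_1+\|v^N(s)-v(s)\|_{H^{-\alpha}}\leq c.\]
The rates are affine in $v$, so for all $r\in\RR$ we obtain
\begin{equation}\label{eq:apriori}
0\leq u^N(s)\leq M+1,\qquad\|v^N(s)\|_1\leq c,\qquad\|\lambda_r(u^N(s),v^N(s))\|_1\leq c.
\end{equation}
These are the only a priori bounds that we use. For fixed $N$, they bound the total jump rate before $\tau_N$. Hence $\tau_N<\zeta_N$ almost surely.

We label the transitions \eqref{eq:transitions} by an index $\eta$. Let $h_\eta\in H_N$ be the increment of the transition $\eta$, $q_\eta(s)$ its rate at time $s$, and $n_\eta(t)$ the number of its occurrences up to time $t$. The processes
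\[\MM_\eta(t)=n_\eta(t\wedge\tau_N)-\int_0^{t\wedge\tau_N}q_\eta(s)\,ds\]
are square integrable martingales, with predictable brackets $\int_0^{t\wedge\tau_N}q_\eta(s)\,ds$. They have no common jumps, so they are orthogonal. Let $Z_C^N$ and $Z_D^N$ be the sums $\sum_\eta h_\eta\MM_\eta$ over the transitions which change $u^N$ and $v^N$ respectively. We set
\[F^N=R_C(u^N,v^N),\qquad Y^N(t)=\int_0^tS_N(t-s)\,dZ_C^N(s),\]
where the integral is a pathwise Stieltjes integral. On $[0,\tau_N]$, we have $du^N=(\Delta_Nu^N+F^N)\,dt+dZ_C^N$. By variation of constants, for $t\leq\tau_N$,
\begin{equation}\label{eq:mildN}
\left\{\begin{aligned}
u^N(t)&=S_N(t)u_0^N+\int_0^tS_N(t-s)F^N(s)\,ds+Y^N(t),\\
v^N(t)&=v_0^N+\int_0^tR_D(u^N(s),v^N(s))\,ds+Z_D^N(t).
\end{aligned}\right.
\end{equation}
Note that $\|F^N(s)\|_1\leq c$ for $s<\tau_N$, by \eqref{eq:apriori}.

\section{Jumps of the discrete scale}
\label{sec:v}
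We first show that $Z_D^N$ is small in $H^{-\alpha}$. The parameter $l$ plays no role here.

\begin{prop}\label{prop:ZD}
We have $\E\big[\sup_{t\leq T}\|Z_D^N(t)\|_{H^{-\alpha}}^2\big]\leq cN^{-2\alpha}$.
\end{prop}
\begin{proof}
The functions $\ind_{I_j}$ all have the same $H^{-\alpha}$ norm. Their Fourier coefficients are bounded by $1/N$, and $\|\ind_{I_j}\|_2^2=1/N$. Separating the frequencies $|k|\leq N$ from the others and using $\alpha<1/2$, we get
\[\|\ind_{I_j}\|_{H^{-\alpha}}^2\leq N^{-2}\sum_{|k|\leq N}(1+\mu_k)^{-\alpha}+N^{-2\alpha}\|\ind_{I_j}\|_2^2\leq cN^{-1-2\alpha}.\]
By Doob's inequality and the orthogonality of the $\MM_\eta$,
\[\E\Big[\sup_{t\leq T}\|Z_D^N(t)\|_{H^{-\alpha}}^2\Big]\leq4\|\ind_{I_0}\|_{H^{-\alpha}}^2\sum_{r\in\RR_D}\gamma_r^2\,\E\int_0^{\tau_N}\sum_j\lambda_r(u_j^N(s),v_j^N(s))\,ds.\]
The sum over $j$ is at most $cN$, by \eqref{eq:apriori}.
\end{proof}

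\section{Regularised jumps of the continuous scale}
\label{sec:u}
We now bound $Y^N$ in the supremum norm. The tool is the usual exponential martingale inequality (see for instance \cite{DN}), whose proof we recall.

\begin{lemma}\label{lem:exp}
Let $\theta,B>0$, and let $\psi_\eta$ be deterministic measurable real functions on $[0,T]$ such that $\theta|\psi_\eta|\leq1$ and $\sum_\eta\int_0^{\tau_N}\psi_\eta^2q_\eta\,ds\leq B$ almost surely. Then $\xi(t)=\sum_\eta\int_0^t\psi_\eta\,d\MM_\eta$ satisfies
\[\P\Big(\sup_{t\leq T}|\xi(t)|\geq a\Big)\leq2\exp(\theta^2B-\theta a),\qquad a>0.\]
\end{lemma}
\begin{proof}
The process
\[L(t)=\exp\Big(\theta\xi(t)-\sum_\eta\int_0^{t\wedge\tau_N}\big(e^{\theta\psi_\eta}-1-\theta\psi_\eta\big)q_\eta\,ds\Big)\]
solves $dL(t)=L(t^-)\sum_\eta(e^{\theta\psi_\eta(t)}-1)\,d\MM_\eta(t)$. It is thus a positive local martingale starting from $1$, and $\P(\sup L\geq b)\leq1/b$ for all $b>0$. As $e^z-1-z\leq z^2$ for $|z|\leq1$, we have $L\geq\exp(\theta\xi-\theta^2B)$. This bounds the upper tail of $\sup\xi$, and the same argument applies to $-\xi$.
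\end{proof}

\begin{prop}\label{prop:Y}
Assume that $l/\log N\to\infty$. There is a constant $A$ such that, for $N$ large enough,
\[\P\bigg(\sup_{t\leq T}\|Y^N(t)\|_\infty>A\sqrt{\frac{\log N}{l}}\bigg)\leq\frac2N.\]
\end{prop}
\begin{proof}
We fix $\bar t\in\,]0,T]$ and a cell $I_i$. For $s,t\leq\bar t$, let
\[\varphi_s=S_N(\bar t-s)(N\ind_{I_i}),\qquad\xi(t)=\Big(\int_0^tS_N(\bar t-s)\,dZ_C^N(s)\Big)_i=\int_0^t\langle dZ_C^N(s),\varphi_s\rangle.\]
The process $\xi$ is of the form of Lemma \ref{lem:exp}. Its coefficients are $\psi_\eta(s)=\langle h_\eta,\varphi_s\rangle$ if $\eta$ changes $u^N$ and $s\leq\bar t$, and $\psi_\eta(s)=0$ otherwise. The function $\varphi_s$ is equal to $p_N(\bar t-s,x,\cdot)$ for $x\in I_i$. It is a probability density in $H_N$, so
\[\langle\ind_{I_j},\varphi_s\rangle=\varphi_{s,j}/N\in[0,1].\]
In particular, $|\psi_\eta|\leq c/l$.

Let us bound $\sum_\eta\psi_\eta^2q_\eta$ at a time $s<\bar t\wedge\tau_N$, using \eqref{eq:apriori}. As $\varphi_{s,j}^2\leq N\|p_N(\bar t-s)\|_\infty$, the reactions contribute
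\[\sum_{r\in\RR_C}\sum_j\frac{\gamma_r^2\varphi_{s,j}^2}{l^2N^2}\,l\lambda_r(u_j^N,v_j^N)\leq\frac cl\|p_N(\bar t-s)\|_\infty.\]
As $\frac{d}{ds}\|\varphi_s\|_2^2=-2\langle\Delta_N\varphi_s,\varphi_s\rangle=2N\sum_j(\varphi_{s,j+1}-\varphi_{s,j})^2$, the diffusion jumps contribute
\[\sum_j\frac{(\varphi_{s,j+1}-\varphi_{s,j})^2}{l^2N^2}\,lN^2(u_j^N+u_{j+1}^N)\leq\frac{M+1}{lN}\,\frac{d}{ds}\|\varphi_s\|_2^2.\]
We integrate in $s$. By Lemma \ref{lem:heat}(a) and the identity $\|\varphi_{\bar t}\|_2^2=N$, we may take $B=c_0/l$ in Lemma \ref{lem:exp}, where $c_0$ does not depend on $N$, $l$, $i$ or $\bar t$. We choose
\[\theta=\sqrt{l\log N},\qquad a=(c_0+4)\sqrt{\log N/l}.\]
The condition $\theta|\psi_\eta|\leq1$ holds for large $N$, since $\log N/l\to0$. It follows that
\[\P\Big(\sup_{t\leq\bar t}|\xi(t)|\geq a\Big)\leq2N^{-4}.\]

We apply this bound to the $N$ cells and to the $N^2$ times $\bar t=nT/N^2$, $1\leq n\leq N^2$. The integral $\int_0^tS_N(\bar t-s)\,dZ_C^N(s)$ is equal to $e^{(\bar t-t)\Delta_N}Y^N(t)$. So, outside an event of probability at most $2/N$,
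\[\big\|e^{(\bar t-t)\Delta_N}Y^N(t)\big\|_\infty\leq a\qquad\text{for all such $\bar t$ and all $t\leq\bar t$}.\]
Given $t\leq T$, we pick such a $\bar t$ with $0\leq\bar t-t\leq T/N^2$. On $(H_N,\|\cdot\|_\infty)$, the operator $\Delta_N$ has norm at most $4N^2$, so $e^{-(\bar t-t)\Delta_N}$ has norm at most $e^{4T}$. Therefore $\|Y^N(t)\|_\infty\leq e^{4T}a$, which is the claim with $A=e^{4T}(c_0+4)$.
\end{proof}

\section{Convergence}
\label{sec:convergence}
The rest of the argument is pathwise. We gather the errors due to the discretisation, to the initial data and to the noise in the quantity
\begin{align*}
\varepsilon_N=\delta_N&+\sup_{t\leq T}\|S_N(t)u_0^N-S(t)u_0\|_\infty+\|v_0^N-v_0\|_{H^{-\alpha}}\\
&+\sup_{t\leq T}\|Y^N(t)\|_\infty+\sup_{t\leq T}\|Z_D^N(t)\|_{H^{-\alpha}}.
\end{align*}
Its second term is at most $\|u_0^N-u_0\|_\infty+\sup_t\|S_N(t)u_0-S(t)u_0\|_\infty$. If $l/\log N\to\infty$, then Assumption \ref{ass:init}, Lemma \ref{lem:heat} and Propositions \ref{prop:ZD} and \ref{prop:Y} show that $\varepsilon_N\to0$ in probability.

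\subsection{The Gr\"onwall estimate}

\begin{prop}\label{prop:gronwall}
There is a constant $c_1$ such that $\sup_{t\leq\tau_N}\EE_N(t)\leq c_1\varepsilon_N$ almost surely.
\end{prop}
\begin{proof}
Let $F=R_C(u,v)$ and $g=a_Cu+d_C$. For $s<\tau_N$, we have
\[F^N-F=\big[a_C(u^N-u)v^N+b_C(u^N)-b_C(u)\big]+g\,(v^N-v).\]
By \eqref{eq:apriori}, the $L^1$ norm of the bracket is at most $c\|u^N-u\|_\infty$. For the last term, we use that multiplication by $e_k$ shifts Fourier coefficients and that $1+\mu_{m+k}\leq2(1+\mu_m)(1+\mu_k)$. This gives
\[|\langle g\,(v^N-v),e_k\rangle|\leq\|v^N-v\|_{H^{-\alpha}}\|ge_k\|_{H^\alpha}\leq c(1+\mu_k)^{\alpha/2}\|g\|_{H^\alpha}\|v^N-v\|_{H^{-\alpha}}.\]
By Lemma \ref{lem:limit}, $g$ is bounded in $H^\alpha$ on $[0,T]$. Hence
\[|\langle F^N(s)-F(s),e_k\rangle|\leq c(1+\mu_k)^{\alpha/2}\EE_N(s),\qquad k\in\Z.\]
Summing the Fourier series, we obtain for $t>s$
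\begin{equation}\label{eq:key}
\|S(t-s)(F^N(s)-F(s))\|_\infty\leq c\,\kappa(t-s)\,\EE_N(s),\qquad\kappa(t)=\sum_{k\in\Z}(1+\mu_k)^{\alpha/2}e^{-\mu_kt}.
\end{equation}
We have $\kappa\geq1$, and $\kappa$ is integrable on $[0,T]$ by \eqref{eq:int}, because $\alpha<1$.

Now let $t\leq\tau_N$. The difference of \eqref{eq:mildN} and \eqref{eq:mild} reads
\begin{align*}
u^N(t)-u(t)={}&S_N(t)u_0^N-S(t)u_0+Y^N(t)+\int_0^t(S_N-S)(t-s)F^N(s)\,ds\\
&+\int_0^tS(t-s)(F^N(s)-F(s))\,ds.
\end{align*}
The first integral is at most $c\delta_N$ in $L^\infty$, since $\|F^N(s)\|_1\leq c$. The second one is controlled by \eqref{eq:key}. For the discrete scale, we have for $s<\tau_N$
\[\|R_D(u^N,v^N)-R_D(u,v)\|_{H^{-\alpha}}\leq\|b_D(u^N)-b_D(u)\|_\infty+|d_D|\,\|v^N-v\|_{H^{-\alpha}}\leq c\,\EE_N(s).\]
Adding the estimates for the two components, we find a constant $c_2$ such that
\[\EE_N(t)\leq c_2\varepsilon_N+c_2\int_0^t\kappa(t-s)\EE_N(s)\,ds,\qquad t\leq\tau_N.\]
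Let $\rho>0$ be so large that $c_2\int_0^Te^{-\rho s}\kappa(s)\,ds\leq1/2$. The quantity $Q=\sup_{t\leq\tau_N}e^{-\rho t}\EE_N(t)$ is finite, as $\tau_N<\zeta_N$, and it satisfies $Q\leq c_2\varepsilon_N+Q/2$. The result follows with $c_1=2c_2e^{\rho T}$.
\end{proof}

\subsection{Removal of the stopping time and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The probability of the event $\Omega_N=\{c_1\varepsilon_N<1\}$ tends to $1$. On this event, Proposition \ref{prop:gronwall} gives $\EE_N(\tau_N)<1$. If we had $\tau_N<T$, the right continuity of $\EE_N$ would give $\EE_N(\tau_N)\geq1$. So, on $\Omega_N$, we have $\tau_N=T<\zeta_N$ and $\sup_{t\leq T}\EE_N(t)\leq c_1\varepsilon_N$. This proves (i).

(ii) We work on $\Omega_N$ and write $u^N-P_Nu=Y^N+w^N$. By Lemma \ref{lem:proj} and Proposition \ref{prop:Y}, with probability tending to $1$,
\[\sup_{t\leq T}\|Y^N(t)\|_{H_N^\beta}\leq cN^\beta\sqrt{\log N/l}.\]
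The right-hand side tends to $0$ by the density assumption. Next, $w^N=P_N(u^N-u)-Y^N$, so that $\|w^N(t)\|_2\leq c\varepsilon_N$. By \eqref{eq:mildN}, we also have
\[w^N(t)=S_N(t)u_0^N+\int_0^tS_N(t-s)F^N(s)\,ds-P_Nu(t).\]
The operator $S_N(t)$ is a contraction of $H_N^{\tilde\beta}$, and $\tilde\beta\leq1$. Lemmas \ref{lem:proj}, \ref{lem:heat}(c) and \ref{lem:limit} therefore give
\[\|w^N(t)\|_{H_N^{\tilde\beta}}\leq\|u_0^N\|_{H_N^{\tilde\beta}}+c+\|u(t)\|_{H^{\tilde\beta}}\leq c+\|u_0^N-P_Nu_0\|_{H_N^{\tilde\beta}}.\]
Finally, H\"older's inequality in the sum which defines the norm yields
\[\|w^N(t)\|_{H_N^\beta}\leq\|w^N(t)\|_2^{1-\beta/\tilde\beta}\,\|w^N(t)\|_{H_N^{\tilde\beta}}^{\beta/\tilde\beta}.\]
This tends to $0$ in probability, uniformly in $t\leq T$.
\end{proof}

\begin{remark}\label{rem:discrete}
Part (i) also holds with the discrete norm on the rare species. Let $f\in H_N$ and $k\in K_N$. As seen in the proof of Lemma \ref{lem:proj}, $e_{k,N}$ is the only element of the discrete basis which carries the frequency $k$. Therefore
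\[|\hat f(k)|=|\langle e_{k,N},e_k\rangle|\,|\langle f,e_{k,N}\rangle|,\qquad|\langle e_{k,N},e_k\rangle|=\Big|N\int_0^{1/N}e_k\Big|\geq\frac2\pi.\]
With \eqref{eq:eigen}, this gives $\|f\|_{H_N^{-\alpha}}\leq c\|f\|_{H^{-\alpha}}$. Hence
\[\|v^N-P_Nv\|_{H_N^{-\alpha}}\leq c\|v^N-v\|_{H^{-\alpha}}+c\|v-P_Nv\|_2.\]
The last term tends to $0$ uniformly on $[0,T]$, because $v([0,T])$ is compact in $L^2$.
\end{remark}

\appendix
\section{Existence and uniqueness of the limit}
\label{sec:exist}
We prove Lemma \ref{lem:limit}. The set $\{f\in L^2:0\leq f\leq M\}$ is weakly compact in $L^2$, hence closed in $H^{-\alpha}$. By Assumption \ref{ass:init}, it contains $u_0$ and $v_0$. For a bounded function $u$, the second equation of \eqref{eq:mild} is linear in $v$, and its only solution in $\CC([0,T],H^{-\alpha})$ is
\[V[u](t)=e^{d_Dt}v_0+\int_0^te^{d_D(t-s)}b_D(u(s))\,ds.\]
This function belongs to $\CC([0,T],L^\infty)$. In particular, the product $uv$ in \eqref{eq:mild} is an ordinary product of bounded functions.

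\subsection*{Existence}
Let $X=\{u\in\CC([0,T]\times\T):0\leq u\leq M\}$. By \eqref{eq:signs}, there is a constant $M'$ such that $0\leq V[u]\leq M'$ for all $u\in X$. As in the classical monotone iteration method \cite{Sat}, we choose $K>0$ such that $G(u,v)=Ku+R_C(u,v)$ is non-decreasing in $u$ on $[0,M]\times[0,M']$. On this rectangle, \eqref{eq:signs} and Assumption \ref{ass:RC} give
\[0\leq G(0,v)\leq G(u,v)\leq G(M,v)\leq KM.\]
For $u\in X$, we set
\[\Phi(u)(t)=e^{-Kt}S(t)u_0+\int_0^te^{-K(t-s)}S(t-s)\,G\big(u(s),V[u](s)\big)\,ds.\]
This function takes its values in $[0,M]$. It is continuous, by the continuity of $u_0$, Lemma \ref{lem:heat}(c) and the embedding $H^1\subset\CC(\T)$. So $\Phi$ maps $X$ into itself. As $G$ and $b_D$ are locally Lipschitz, we have for $u_1,u_2\in X$
\begin{equation}\label{eq:picard}
\|\Phi(u_1)(t)-\Phi(u_2)(t)\|_\infty\leq c\int_0^t\sup_{\sigma\leq s}\|u_1(\sigma)-u_2(\sigma)\|_\infty\,ds.
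\end{equation}
Some iterate of $\Phi$ is thus a contraction, and $\Phi$ has a fixed point $u$. Let $v=V[u]$. The identity $u=\Phi(u)$ and the first equation of \eqref{eq:mild} are equivalent, since both mean that $u(0)=u_0$ and
\[\frac{d}{dt}\langle u,e_k\rangle=-\mu_k\langle u,e_k\rangle+\langle R_C(u,v),e_k\rangle,\qquad k\in\Z.\]
So $(u,v)$ solves \eqref{eq:mild}. Lastly, $u\in\CC([0,T],H^{\tilde\beta})$ by \eqref{eq:mild} and Lemma \ref{lem:heat}(c), because $u_0\in H^{\tilde\beta}$ and $\tilde\beta\leq1$.

\subsection*{Uniqueness}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be two solutions in the class of Lemma \ref{lem:limit}. Then $u_i$ and $v_i=V[u_i]$ are bounded. By \eqref{eq:mild} and the local Lipschitz property of $R_C$ and $b_D$, the norm $\|u_1(t)-u_2(t)\|_\infty$ is bounded by the right-hand side of \eqref{eq:picard}, with a constant which depends on the two solutions. Gr\"onwall's inequality gives $u_1=u_2$, and then $v_1=v_2$. \qed

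\end{document}
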